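# Noble polyhedra with coplanar faces, and noble compounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill recently proved that there are exactly 146 noble (vertex-transitive and face-transitive) polyhedra besides the disphenoids and stephanoids. His polyhedra are connected and have no two adjacent faces in the same plane. We remove each of these hypotheses in turn. When adjacent faces may be coplanar, finiteness fails: we construct 30 one-parameter families with tetrahedral, octahedral or icosahedral symmetry. We prove that these families, the disphenoids, the stephanoids and the wreath polyhedra contain all but finitely many noble polyhedra up to similarity. When connectedness is dropped instead, we determine all noble compounds.

## 1. Introduction

The symmetry group of a regular polyhedron is transitive on vertices, edges and faces. Asking only for transitivity on vertices and on faces gives the *noble* polyhedra. Their study began with Hess [4] in the 1870s and was continued by Brückner [1], who also built many compounds. Grünbaum [3] gave them their name and described further examples under more generous definitions, including the *wreath polyhedra*, whose faces come in coplanar pairs. After new examples were found with the program Stella (see [6]), Hill [5] completed the list by a computer-assisted proof. It consists of the disphenoids, the stephanoids and 146 further polyhedra.

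Hill requires that a polyhedron be connected and that faces sharing an edge never be coplanar. In [5, Section 5.3] he raises the problems of removing these two requirements. We prove the following.

**Theorem 1.1.** *Allow adjacent faces to be coplanar. A noble polyhedron with a prismatic symmetry group is a disphenoid, a stephanoid or a wreath. Up to similarity, all but finitely many of the other noble polyhedra belong to 30 explicit one-parameter families. Of these families, 22 have icosahedral, 4 have octahedral and 4 have tetrahedral symmetry.*

For example, the pentagon
$$(-2,4,5),\quad(2,-4,5),\quad(2,5,-4),\quad(4,-5,2),\quad(-2,5,4)$$
has 24 images under coordinate permutations and even sign changes. They are the faces of a member of one of the tetrahedral families. In Hill's list, by contrast, only the regular tetrahedron has a tetrahedral symmetry group. We do not determine the number of exceptions in Theorem 1.1.

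**Theorem 1.2.** *Up to similarity, the noble compounds of polyhedra in Hill's sense are:*

- *a pair of mirror images for each chiral member of the 146;*
- *eight further rigid compounds;*
- *the compounds of disphenoids and of stephanoids listed in Theorem 5.4.*

Many of these compounds occur in [1] and in Skilling's list of uniform compounds [7]. Building a compound as an orbit of one component is also Skilling's method. The new point in Theorem 1.2 is completeness.

From [5] we take the idea of expressing coplanarity by polynomials in the parameters of an orbit. We apply it to face planes instead of vertices, and we decide by hand when the polynomials vanish identically. The construction of the 30 families and the finiteness proof for polyhedra with coplanar adjacent faces use no computer. The remaining statements use Hill's theorem.

## 2. Definitions

### 2.1 Polyhedra and Hill's list

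**Definition 2.1.** A *polyhedron* consists of a finite, noncoplanar set of *vertices* in $\mathbb R^3$, a connected simple graph of *edges* on them, and a set of cycles of this graph called *faces*, such that:

- every edge lies in exactly two faces;
- the faces at each vertex form a single cycle, consecutive faces sharing an edge at that vertex;
- every face lies in a plane, and no two faces have the same vertex set.

An edge is *flat* if its two faces are coplanar, and *sharp* otherwise. A polyhedron without flat edges is *nondegenerate*.

The nondegenerate polyhedra are exactly those of [5, Definition 2.3]. We write $\Gamma(\mathcal P)$ for the symmetry group of $\mathcal P$. A *noble subgroup* is a subgroup of $\Gamma(\mathcal P)$ that is transitive on vertices and on faces, and $\mathcal P$ is *noble* if it has one. The vertices then lie on a sphere, whose centre we take as the origin.

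We use orbifold notation [2] for point groups. A point group is *prismatic* if it preserves a line. The nonprismatic groups are $332$, ${*}332$, $3{*}2$, $432$, ${*}432$, $532$ and ${*}532$. A *rotatory reflection* is a rotation followed by the reflection in the plane perpendicular to its axis. The group $n\times$ is cyclic of order $2n$, generated by a rotatory reflection through $\pi/n$. An *axis* of a group is the axis of one of its nontrivial rotations.

A *disphenoid* is a tetrahedron whose vertices form an orbit of $222$ or $2\times$.

Let $0<\theta<\theta'<\pi$ be rational multiples of $\pi$. Let $\alpha,\beta$ be the rotatory reflections through these angles about the vertical axis, and put $A=\langle\alpha,\beta\rangle$. Let $x$ be neither vertical nor horizontal. The corresponding *stephanoid* has vertex set $Ax$ and faces
$$(y,\ \alpha y,\ \alpha\beta y,\ \beta y),\qquad y\in Ax .$$
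These are the connected members of the families PC and AC of [5]. The group $A$ is $n\times$ or $n{*}$ with $n\ge4$. For $n\le5$ the only angle pairs are $(45^\circ,135^\circ)$, $(36^\circ,108^\circ)$ and $(72^\circ,144^\circ)$. They give AC(4,2,1), AC(5,2,1) and PC(5,3,1) respectively.

**Theorem 2.2 (Hill [5]).** *Up to similarity, a nondegenerate noble polyhedron is a disphenoid, a stephanoid, or one of 146 listed polyhedra. Apart from the regular tetrahedron, the listed polyhedra have symmetry group $432$, ${*}432$, $532$ or ${*}532$, and those with at most 24 vertices are:*

- *the cube and the octahedron;*
- *the four regular polyhedra on the vertices of an icosahedron, and seven polyhedra on the vertices of a dodecahedron;*
- *seven polyhedra with 24 vertices and group $432$;*
- *tO-1.1, with 24 vertices and 48 faces;*
- *the dual pair tC-1.1 and rC-1.1, each with group ${*}432$, 24 faces, and 24 vertices forming an orbit of $3{*}2$.*

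### 2.2 Properties

**Lemma 2.3.** *Among the 146, only the regular tetrahedron has a prismatic noble subgroup.*

*Proof.* A prismatic subgroup of a nonprismatic group has order at most 20, and each of its orbits lies in two parallel planes. The order of a noble subgroup is divisible by the numbers of vertices and of faces. This excludes the cube, the octahedron, and everything with more than 20 vertices. The vertices of an icosahedron or a dodecahedron do not lie in two planes. ∎

List the planes of the faces around a vertex $x$ in cyclic order, and delete immediate repetitions. We call the result the *circuit* at $x$. Its steps correspond to the sharp edges at $x$.

**Lemma 2.4.** *In a noble polyhedron, the circuit at a vertex contains at least three different planes and steps between each pair of planes at most once. No face plane contains the origin. Hence each face plane is $\{y:\langle p,y\rangle=1\}$ for a unique vector $p$, its **pole**. Any three different poles of faces at a vertex are linearly independent.*

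*Proof.* If every edge at $x$ were flat, then all edges would be flat and the polyhedron would lie in a plane. Two planes through $x$ meet in a line, and this line contains at most one other vertex. So each pair of planes accounts for at most one sharp edge at $x$. It follows that there are at least three planes and at least three sharp edges at $x$.

If one face plane contained the origin, all would. Every sharp edge at $x$ would then lie on the line through $0$ and $x$, which is impossible.

The poles form an orbit, so they lie on a sphere. Three poles at $x$ are therefore noncollinear points of the plane $\langle\,\cdot\,,x\rangle=1$, and so are independent. ∎

**Lemma 2.5.** *Fix a point group $G$ and a line through the origin. Up to similarity, only finitely many noble polyhedra with group $G$ have a vertex or a pole on this line.*

*Proof.* After scaling, the set of vertices or the set of poles is determined. Each vertex is determined by three poles, and a given vertex set carries only finitely many polyhedra. ∎

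**Lemma 2.6.** *Let $z$ be the rotatory reflection through $36^\circ$ about the vertical axis, and let $q$ be neither vertical nor horizontal. Exactly one stephanoid with $\alpha=z$ and $\beta=z^3$ has a face with pole $q$. At one of its vertices the poles are, in cyclic order, $z^{-2}q,\ z^{-1}q,\ z^2q,\ zq$.*

*Proof.* The face $(z^{-1}x,x,z^3x,z^2x)$ has pole $zq$ exactly when $\langle z^kq,x\rangle=1$ for $k=\pm1,\pm2$. With $q=(r,0,t)$ and $x=(a,b,c)$, these equations read
$$b=0,\qquad ar\cos36^\circ-ct=1,\qquad ar\cos72^\circ+ct=1 .$$
They have a unique solution, and it has $a,c\ne0$. The four faces at $x$ have the stated poles. Adjacent faces differ by an odd power of $z$, which gives the cyclic order. ∎

## 3. Methodology

### 3.1 Poles moving in a mirror

Let $G$ be a nonprismatic point group containing a reflection $\rho$ with mirror $L$. Put
$$\Phi=\{g|_L:g\in G\},$$
a set of isometric linear maps $L\to\mathbb R^3$. Let $\iota\in\Phi$ be the inclusion. If $p\in L$ lies on no axis of $G$, then $\varphi\mapsto\varphi p$ is a bijection $\Phi\to Gp$. We often use the following fact.

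> **(R)** Given $\varphi,\psi\in\Phi$, exactly two elements of $O(3)$ carry $\varphi$ to $\psi$. One is a rotation, the other is improper, and both lie in $G$.

Indeed, two isometries that agree on a plane are equal or differ by the reflection in that plane, and the reflection in $\varphi(L)$ lies in $G$.

**Definition 3.1.** A set $S\subseteq\Phi$ with $|S|\ge3$ is *coplanar* if the points $\varphi p$, $\varphi\in S$, are coplanar for every $p\in L$. Choose distinct $\varphi_1,\varphi_2,\varphi_3\in S$, and put $U=\varphi_2-\varphi_1$ and $V=\varphi_3-\varphi_1$. The components of $Up\times Vp$ are quadratic forms in $p$, not all zero. Divide them by their greatest common divisor to obtain $X(p)$. The *degree* of $S$ is the degree of $X$, which is $0$, $1$ or $2$.

The vector $X(p)$ is nonzero for $p\neq0$, and the form
$$d(p)=\langle\varphi p,X(p)\rangle$$
does not depend on $\varphi\in S$. When $d(p)\ne0$, the planes with poles $\varphi p$ meet at the point $X(p)/d(p)$.

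**Lemma 3.2.** *If $S$ has degree 1, then at most four of the maps $gX$, $g\in G$, satisfy $\langle p,gXp\rangle=d(p)$ for all $p\in L$.*

*Proof.* Let $e$ be a unit normal to $L$, and let $J$ be a quarter-turn of $L$. Write $gX=B+\ell e$, where $B:L\to L$ is linear and $\ell$ is a linear form. The maps $B$ in question all have the same quadratic form, so $B=B_0+\lambda J$ with $B_0$ fixed. Then
$$\ell(p)^2=|Xp|^2-|B_0p+\lambda Jp|^2 .$$
For $p\ne0$ the right side is strictly concave in $\lambda$. If three values of $\lambda$ occurred, the middle one would give $\ell(p)^2>0$ for all $p\ne0$. This is impossible for a linear form on a plane. So at most two values occur, and each determines $\ell$ up to sign. ∎

**Lemma 3.3.** *Let $S$ have degree 2.*

(a) *$S$ lies in a two-dimensional affine space of maps on which evaluation at any $p\ne0$ is injective. In particular, $\varphi-\psi$ is injective for distinct $\varphi,\psi\in S$.*

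(b) *The values of $X$ span $\mathbb R^3$.*

(c) *If $|S|\ge4$ and $d\not\equiv0$, then $G={*}532$ and*
$$S=\{z^{-2}\varphi,\ z^{-1}\varphi,\ z\varphi,\ z^2\varphi\}\tag{1}$$
*for some $\varphi\in\Phi$ and some rotatory reflection $z\in G$ through $36^\circ$.*

*Proof.* (a) Send a linear map $Y:L\to\mathbb R^3$ to the cubic form $\langle Yp,X(p)\rangle$. The span of the components of $X$ contains two coprime quadratic forms. So this linear map from a 6-dimensional space to a 4-dimensional space is onto. Its kernel $\mathcal U$ therefore has basis $U,V$, and it contains all differences of elements of $S$. Since $Up\times Vp=X(p)\ne0$ for $p\ne0$, every nonzero element of $\mathcal U$ is injective.

(b) If all values of $X$ were orthogonal to some $e\neq0$, then $\mathcal U$ would contain the noninjective maps $\ell e$.

(c) Either $G\subseteq{*}432$ or $G={*}532$. Every mirror of ${*}432$ contains a fourfold axis, and every mirror of ${*}532$ contains a fivefold axis. Take $p_0\in L$ on such an axis. By (a), $Sp_0$ consists of $|S|$ coplanar vertices of a regular octahedron or icosahedron. Thus $Sp_0$ is a rectangle, a regular pentagon, or four vertices of a regular pentagon. Again by (a), $S$ and every $Sp$ with $p\ne0$ are affine copies of this figure.

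A parallelogram or an affinely regular pentagon inscribed in a circle has its centroid at the centre of the circle. In these cases, the centroid of $Sp$ depends linearly on $p$ and equals $d(p)X(p)/|X(p)|^2$. Then $X$ has degree at most 1, a contradiction. Hence $G={*}532$ and $S$ is a trapezoid. Label it so that
$$\varphi_3-\varphi_4=\kappa Y,\qquad Y=\varphi_1-\varphi_2,\qquad \kappa\in\mathbb R .$$

Let $e$ be a unit normal to the plane $Y(L)$, and identify $e^\perp$ with $\mathbb C$. The midpoints of the two parallel chords are orthogonal to $Yp$ for every $p$. So there are real constants $\lambda,\lambda'$ and linear forms $\ell,\ell'$ with
$$\varphi_{1,2}=(i\lambda\pm\tfrac12)Y+\ell e,\qquad \varphi_{3,4}=(i\lambda'\pm\tfrac\kappa2)Y+\ell'e .$$
Let $c_j$ be the coefficient of $Y$ in $\varphi_j$. Since the $\varphi_j$ are isometric,
$$(|c_1|^2-|c_3|^2)\,|Yp|^2=\ell'(p)^2-\ell(p)^2 .$$
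The right side vanishes at some $p\ne0$, so both sides vanish identically. Thus all $|c_j|$ are equal, $c_1c_2=c_3c_4$, and $\ell'=\pm\ell$. If $\ell'=\ell$, then $X$ is parallel to $e$, contrary to (b). So $\ell'=-\ell$.

It follows that $\varphi_2$ is the image of $\varphi_1$ under a rotation about $e$, while $\varphi_3,\varphi_4$ are its images under rotatory reflections about $e$. By (R), these three isometries lie in $G$. The rotations and rotatory reflections of $G$ about $e$ form a group containing $-1$, and its quotient by $\pm1$ has order 2, 3 or 5. Since $d\not\equiv0$, no two elements of $S$ are negatives of each other. So the quotient has order 5, and the group is $\langle z\rangle=5\times$.

The relation $c_1c_2=c_3c_4$ now lets us write $S=\{z^{\pm j}\varphi,z^{\pm k}\varphi\}$ with $j\in\{2,4\}$ and $k\in\{1,3\}$. Because $z^5=-1$, we need $j+k\ne5$. This leaves $(j,k)=(2,1)$ and $(4,3)$, and replacing $\varphi$ by $z^5\varphi$ turns the second into the first. ∎

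In (1), we call $\{z\varphi,z^{-1}\varphi\}$ and $\{z^2\varphi,z^{-2}\varphi\}$ the *horizontal pairs*.

**Lemma 3.4.** *Let $S$ have the form (1) and degree 2. If $h\in G$ maps a horizontal pair into $S$, then $h=1$.*

*Proof.* Write $\varphi=Y+\ell e$, where $e$ is a unit vector on the axis of $z$ and $Y$ takes values in $e^\perp$. By Lemma 3.3(a) and (b), $Y$ is injective and $\ell\ne0$.

If the exponents of two elements of $S$ differ by $k$, their values at $p$ have squared distance
$$4\sin^2(k\pi/10)\,|Yp|^2+\begin{cases}4\ell(p)^2,&k=1,3,\\0,&k=2,4.\end{cases}$$
Since $|Yp|^2$ is positive definite and $\ell^2$ has rank one, each horizontal pair has a different quadratic form from every other pair. So $h$ preserves the given pair. Write the pair as $\{\psi,R\psi\}$, where $R$ is a rotation of order 5 about $e$.

Suppose $h\ne1$ fixes both elements. Then $h$ is the reflection in $\psi(L)=R\psi(L)$. This plane is preserved by $R$, so it is $e^\perp$, contradicting $\ell\ne0$.

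Suppose $h$ exchanges the two elements. Then $h^2=1$ by (R). If $h$ is a rotation, then $h=R$ by (R), which is impossible. Also $h\neq-1$, because $R$ has odd order. So $h$ is a reflection, and $\psi-h\psi$ has rank at most one. This contradicts Lemma 3.3(a). ∎

### 3.2 Splicing

**Definition 3.5.** Let $H$ be $222$, $2\times$ or $5\times$. Let $\rho$ be a reflection, with mirror $L$, such that $G=\langle H,\rho\rangle$ is a nonprismatic point group. Let $\mathcal Q$ be a disphenoid with vertex set $Hx$ if $|H|=4$, and a stephanoid with $A=H$ and vertex set $Hx$ if $H=5\times$. Suppose that:

- a face $T$ of $\mathcal Q$ has its pole $p$ in $L$;
- $p$ lies on no axis of $G$;
- $x$ has trivial stabilizer in $G$.

Choose two vertices $u,v$ of $T$. They divide $T$ into paths $T_1$ and $T_2$. Let $F$ be the cycle formed by $T_1$, $\rho T_2$ and two *new edges*, which are either
$$\{u,\rho u\},\ \{v,\rho v\}\qquad\text{or}\qquad\{u,\rho v\},\ \{v,\rho u\}.$$
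The system of faces $gF$, $g\in G$, is called a *splice*.

Thus the coplanar faces $T$ and $\rho T$ of two copies of $\mathcal Q$ are replaced by an annulus cut into two congruent polygons. Let $m\in\{3,4\}$ be the number of sides of $T$.

**Theorem 3.6.** *Fix $H$ and $\rho$ as above. For $p\in L$ outside finitely many lines through the origin, there is exactly one pair $(\mathcal Q,T)$ as in Definition 3.5. Every splice is a noble polyhedron with flat edges. It has $|G|$ vertices, $|G|$ faces and Schläfli type $\{m+2,m+2\}$.*

*Proof.* The plane $L$ neither contains nor is perpendicular to an axis of $H$, since otherwise $G$ would preserve that axis. So, outside finitely many lines, $p$ is neither parallel nor perpendicular to an axis of $H$. If $|H|=4$, then $\mathcal Q$ must be the polar of the disphenoid with vertices $Hp$. If $H=5\times$, then $\mathcal Q$ is given by Lemma 2.6.

The poles at a vertex $x$ of $\mathcal Q$ are $Sp$, where $S$ consists of three elements of $H\iota$ or has the form (1). In both cases $S$ is coplanar. No nonidentity element of $H$ fixes a nonzero vector of $L$. So for every $p\ne0$ the points of $Sp$ are distinct and $Up\times Vp\ne0$. Hence $S$ does not have degree 1. It does not have degree 0 either, since $\mathcal Q$ would then be fixed up to scale while the direction of its pole varies. By Lemma 3.3(b), $X(p)$ lies in a mirror or on an axis of $G$ for only finitely many directions $p$. This proves the first statement.

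Now consider a splice. The copies $g\mathcal Q$, $gH\in G/H$, have disjoint vertex sets. Since $H$ contains no reflection, $T$ and $\rho T$ are disjoint, and $F$ is a cycle of length $m+2$.

The plane of $T$ has stabilizer $\langle\rho\rangle$. It therefore contains exactly two old faces, $T$ and $\rho T$, and exactly two new faces, $F$ and $\rho F$. A vertex of $T$ other than $u,v$ lies in only one of $F,\rho F$, so these faces have different vertex sets. Each edge of $T\cup\rho T$ lies in exactly one of them, and the two new edges lie in both.

A new edge joins different copies of $\mathcal Q$, so it is not an old edge. Suppose a new edge $\{x,hx\}$ arose in two different planes, with poles $\varphi p$ and $\psi p$, where $\varphi,\psi\in S$. The corresponding faces of $\mathcal Q$ are not adjacent at $x$, because otherwise $hx$ would be the other end of their common edge. So $H=5\times$ and $\{\varphi,\psi\}$ is a horizontal pair. Both planes also contain faces of $h\mathcal Q$ at $hx$, so $\{\varphi,\psi\}\subseteq hS$. Lemma 3.4 gives $h=1$, which is absurd. Thus every edge lies in exactly two faces.

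The cycle of faces at $x$ is obtained from that of $\mathcal Q$ by dividing two of its $m$ corners along new edges. So it is a single cycle of length $m+2$. The new edges join $g\mathcal Q$ to $g\rho\mathcal Q$, so the splice is connected because $G=\langle H,\rho\rangle$. Finally, $G$ acts freely and transitively on vertices and on faces. ∎

### 3.3 All but finitely many are splices

**Theorem 3.7.** *Up to similarity, all but finitely many noble polyhedra with a flat edge and a nonprismatic symmetry group are splices.*

*Proof.* Suppose there are infinitely many pairwise dissimilar counterexamples $\mathcal P$. We may assume that they have the same group $G$. By Lemma 2.5, we may also assume that no pole lies on an axis of $G$.

A symmetry taking a face $F$ to a coplanar neighbour fixes its pole $p$. So the stabilizer of $p$ is generated by a reflection $\rho$. The plane $\Pi$ of $F$ contains exactly two faces, $F$ and $\rho F$, and $G$ acts freely on faces. Choose a vertex $x$ of $F$, and put
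$$S=\{\varphi\in\Phi:\varphi p\text{ is the pole of a face at }x\}.$$
Passing to an infinite subset, we may assume that $\rho$, $S$ and the stabilizer $K$ of $x$ are the same for every $\mathcal P$.

By Lemma 2.5, infinitely many directions of $p$ occur, and also infinitely many directions of $x$. A binary form that vanishes in infinitely many directions is zero. Hence $S$ is coplanar, $x=X(p)/d(p)$, the degree of $S$ is not 0, and $K$ fixes every value of $X$.

Let $W$ be the set of vertices of $F\cup\rho F$. Then
$$gx\in W\iff g^{-1}\iota\in S.\tag{2}$$

*Step 1: the degree is not 1.* Suppose it is. By (2) and Lemma 3.2, $|W|\le4$. The faces $F$ and $\rho F$ have different vertex sets, so they are triangles. The group $K$ fixes the plane $X(L)$ pointwise, so $|K|\le2$.

There are $|G|$ triangles and $|G|/|K|$ vertices, so each vertex has degree $3|K|$. Each vertex lies on a flat edge and on at least three sharp edges. Hence $|K|=2$ and $\mathcal P$ has type $\{3,6\}$.

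The universal cover of the surface $\mathcal P$ is therefore the regular triangular tiling, and the elements of $G$ lift to symmetries of this tiling. Suppose a lift has linear part of order 3 or 6. Then a power of it is a threefold rotation about a vertex or a face centre. Deck transformations have no fixed points, so this rotation projects to an element of order 3 stabilizing a vertex or a face of $\mathcal P$. There is no such element.

So the square of every lift is a translation, and all squares in $G$ commute. But $G$ contains $332$, whose threefold rotations are squares and do not all commute. This is a contradiction.

The degree is thus 2. By Lemma 3.3, $K=1$ and $m=|S|$ is 3 or 4. By (2), $|W|=2m$. A closed walk that visits all of three or four points and repeats no edge is a cycle. So by Lemma 2.4, the circuit at $x$ visits each of its planes exactly once. From now on we identify these planes with the elements of $S$.

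*Step 2: there are a subgroup $H\le G$ of type $222$, $2\times$ or $5\times$, and a disphenoid or stephanoid $\mathcal Q$ on $Hx$, with the same circuit at $x$ as $\mathcal P$.*

First let $m=4$, so that $S$ has the form (1). If a sharp edge $\{x,hx\}$ lies between the planes $\psi$ and $\psi'$, then $\{\psi,\psi'\}\subseteq hS$. By Lemma 3.4 this is not a horizontal pair. So the circuit is $z^{-2}\varphi,\ z^{-1}\varphi,\ z^2\varphi,\ z\varphi$. By Lemma 2.4, the point $q=\varphi p$ is neither parallel nor perpendicular to the axis of $z$. Lemma 2.6 now provides $\mathcal Q$, with $H=\langle z\rangle$.

Now let $m=3$, and let the sharp edges at $x$ be $\{x,h_ix\}$ for $i=1,2,3$. Since $K=1$, the set $\{h_1,h_2,h_3\}$ is closed under inversion. If $h_i$ is an involution, it reverses its edge. It is not $-1$, by Lemma 2.4. If it is a half-turn, it exchanges the two planes along the edge, because no pole lies on an axis. If it is a reflection, it fixes both planes. There are two cases.

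- *All three are involutions.* Two of them cannot be reflections, since they would fix a common pole. So we may assume that $h_1,h_2$ are half-turns. If $\varphi_0$ is the plane containing their two edges, then $S=\{h_1\varphi_0,\varphi_0,h_2\varphi_0\}$.
- *After renumbering, $h_2=h_1^{-1}\neq h_1$ and $h_3$ is an involution.* Let $\varphi_0$ be the plane through $h_1^{-1}x$, $x$ and $h_1x$. If $h_1$ were a rotation, the pole of this plane would lie on its axis. So $h_1$ is a rotatory reflection with $h_1^2\ne1$. The planes $h_1^{\pm1}\varphi_0$ contain faces at $x$. By (R) they differ from $\varphi_0$ and from each other. So again $S=\{h_1\varphi_0,\varphi_0,h_2\varphi_0\}$.

In both cases, $r=h_2h_1^{-1}$ is a nontrivial rotation carrying $h_1\varphi_0$ to $h_2\varphi_0$, and the third sharp edge lies between these two planes.

Suppose $h_3$ is a reflection, with mirror $L'$. Then $h_1\varphi_0$ and $h_2\varphi_0$ both have image $L'$, so $r$ preserves $L'$. By Lemma 3.3(a), $r$ fixes no nonzero vector of $L'$. Its axis is therefore perpendicular to $L'$. In the first case the axis of $h_1$ is perpendicular to that of $r$, and in the second case the two axes coincide. Either way $h_1$ preserves $L'$. Then all three poles lie in $L'$, contrary to Lemma 2.4.

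So $h_3$ is a half-turn, and $h_3=r$ by (R). Hence $H=\{1,h_1,h_2,h_3\}$ is $222$ in the first case and $2\times$ in the second. The tetrahedron on $Hx$ is the required disphenoid.

*Step 3: $\mathcal P$ is a splice.* The circuit determines the sharp edges. So the sharp edges of $\mathcal P$ are the edges of the disjoint copies $g\mathcal Q$. Let $T$ be the face of $\mathcal Q$ at $x$ lying in $\Pi$. Since $\rho\notin H$, the polygons $T$ and $\rho T$ are disjoint. Their $2m$ vertices therefore make up $W$.

Let $y\in W$. The plane $\Pi$ occurs once in the circuit at $y$. So the faces at $y$ that lie in $\Pi$ are consecutive, and they are bounded by the two edges of $T\cup\rho T$ at $y$. There are two possibilities. Either one of $F,\rho F$ contains both edges and the other avoids $y$, or each contains one of the edges and they share one flat edge at $y$. In the second case call $y$ *divided*.

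As we go around $T$, the face containing the current edge changes exactly at the divided vertices. So $T$ has an even number of them. This number is positive, because $\Pi$ contains a flat edge. It is less than $m$, because $F$ and $\rho F$ have different vertex sets. Hence there are exactly two divided vertices, $u$ and $v$.

Let $T_1$ be the path of $T$ lying in $F$, and $T_2$ the path lying in $\rho F$. Then $F$ consists of $T_1$, $\rho T_2$ and two flat edges. As $F$ is a single cycle, these edges join the ends of $T_1$ to the ends of $\rho T_2$.

Every flat edge thus joins some $g\mathcal Q$ to $g\rho\mathcal Q$. Since $\mathcal P$ is connected, $G=\langle H,\rho\rangle$. So $\mathcal P$ is a splice, a contradiction. ∎

## 4. Prismatic symmetry

### 4.1 Existing examples

The diagonals $\{\alpha y,\beta y\}$ and $\{y,\alpha\beta y\}$ of a stephanoid face are horizontal chords subtending the angles $\theta'-\theta$ and $\theta+\theta'$. They have different lengths. Different faces have different diagonals of the first kind. The same holds for the second kind exactly when $\theta+\theta'\ne\pi$.

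**Definition 4.1.** A *wreath* (see [3]) is obtained by cutting every face of a stephanoid along its diagonal of the first kind or, if $\theta+\theta'\ne\pi$, by cutting every face along its diagonal of the second kind.

Each face of a stephanoid is preserved by a vertical reflection of the stephanoid, and this reflection exchanges the two triangles. So wreaths are noble polyhedra.

### 4.2 Completeness of enumeration

**Theorem 4.2.** *A noble polyhedron with a flat edge and a prismatic symmetry group $G$ is a wreath.*

*Proof.* Take a line preserved by $G$ to be vertical. The vertices lie on two horizontal circles. No face is horizontal, since otherwise all faces would be, contrary to Lemma 2.4. So a face plane contains at most two vertices from each circle.

Coplanar faces have different vertex sets. The faces are therefore triangles, and each face plane contains four vertices: $a,a'$ on one circle and $b,b'$ on the other. Each triangle has exactly one horizontal side.

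Suppose the plane contained both a face with side $aa'$ and a face with side $bb'$. A symmetry taking one to the other would fix the pole and reverse the vertical direction. All poles would then be horizontal, contrary to Lemma 2.4. So, after renaming, the faces in this plane are exactly $aa'b$ and $aa'b'$.

Merge each such pair into the quadrilateral $(a,b,a',b')$. The result is a nondegenerate polyhedron with quadrilateral faces and with $G$ as a noble subgroup. By Theorem 2.2 and Lemma 2.3, it is a stephanoid. The deleted diagonals form one orbit, so they all have the same length and hence the same kind. They are distinct edges, so the original polyhedron is a wreath. ∎

## 5. Enumeration

### 5.1 The thirty families

Label a side of $T$ by the element $h\in H$ for which it is shared with $hT$. Label the diagonals of a stephanoid face by their kind. These labels do not depend on $p$. A *family* consists of the splices obtained by fixing $H$, $\rho$, the label of $\{u,v\}$ and the choice of new edges, and letting $p$ vary in $L$.

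**Theorem 5.1.** *Up to similarity there are exactly 30 families, as in Table 1. Each contains a continuum of pairwise dissimilar polyhedra.*

**Table 1.** The families of splices.

| $H$ | $G$ | Vertices | Edges | Faces | Schläfli type | Families |
|---|---|---|---|---|---|---|
| $2\times$ | ${*}332$ | 24 | 60 | 24 | $\{5,5\}$ | 4 |
| $222$ | ${*}432$ | 48 | 120 | 48 | $\{5,5\}$ | 4 |
| $222$ | ${*}532$ | 120 | 300 | 120 | $\{5,5\}$ | 6 |
| $5\times$ | ${*}532$ | 120 | 360 | 120 | $\{6,6\}$ | 8 + 8 |

*Proof.* We first find the pairs $(H,\rho)$ inside ${*}432$ and ${*}532$, up to conjugacy. The group $\langle H,\rho\rangle$ is nonprismatic exactly when the normal $\nu$ of $L$ is neither parallel nor perpendicular to an axis of $H$.

- In ${*}432$, the subgroup $222$ about the coordinate axes admits no $\rho$, since every mirror contains a coordinate axis. The remaining subgroups are the $222$ with axes $(0,0,1),(1,\pm1,0)$ and the $2\times$ with axis $(0,0,1)$. For each of them, the admissible normals are $(0,1,\pm1)$ and $(1,0,\pm1)$, and these are equivalent under the normalizer of $H$. The groups generated are ${*}432$ and ${*}332$ respectively.
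- In ${*}532$, take $H=222$ about the coordinate axes. The admissible normals are the twelve other twofold axes, which form one orbit under the normalizer $3{*}2$. The coordinates of each have three distinct nonzero absolute values.
- In ${*}532$, take $H=5\times$. Five twofold axes are perpendicular to the axis of $H$. The other ten form two $H$-orbits, at different angles to that axis. This gives two classes.

In the last two items, the only nonprismatic subgroup of ${*}532$ containing $H$ and $\rho$ is ${*}532$ itself. Altogether there are five classes of pairs.

The full symmetry group of a splice is $G$, with at most finitely many exceptions in each family. For ${*}432$ and ${*}532$ this follows from maximality. For ${*}332$, additional symmetry would put $x$ in a mirror or on an axis of ${*}432$, and Lemma 3.3(b) allows this for only finitely many directions $p$.

Outside these exceptions, the splice determines its data up to the action of $G$. Indeed, $\mathcal Q$ is spanned by a component of the graph of sharp edges, $H$ is its stabilizer, and $\rho$ generates the stabilizer of the pole of $T$. So it remains to find the isometries that normalize $H$ and preserve $\pm\nu$, together with their action on the labels.

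For $222\subset{*}532$, these isometries are just $\pm1$, by the remark on the coordinates of $\nu$. There are 3 choices of $\{u,v\}$ and 2 choices of new edges, giving 6 families.

In the other four classes, the isometries are $\pm1$ and $\pm\sigma$. Here $\sigma$ is the reflection in the plane spanned by $\nu$ and the axis of $H$, which for $222$ means the axis $(0,0,1)$. For a triangle, $\sigma$ exchanges two of the three side labels, giving $2\cdot2=4$ families. For a quadrilateral, it exchanges the side labels $z^k$ and $z^{-k}$ for $k=1,3$, and fixes both diagonal labels. This gives $4\cdot2=8$ families.

The same argument shows that only finitely many directions $p$ in a family give similar polyhedra. ∎

*Proof of Theorem 1.1.* The nondegenerate polyhedra are covered by Theorem 2.2. Those with a flat edge are covered by Theorems 3.7 and 4.2. The families exist by Theorem 3.6 and are counted in Theorem 5.1. ∎

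### 5.2 Compounds

A *compound* is a finite set of at least two distinct nondegenerate polyhedra, called its *components*. They may share vertices, edges or face planes. The compound is *noble* if its symmetry group is transitive on the pairs (component, vertex of that component) and on the pairs (component, face of that component). This definition includes the noble compounds whose components have disjoint vertex sets.

**Lemma 5.2.** *The noble compounds are exactly the orbits $G\mathcal Q$ with at least two members, where $\mathcal Q$ is a nondegenerate noble polyhedron and $G$ is a point group containing a noble subgroup of $\mathcal Q$.*

*Proof.* The symmetry group $G$ of a compound is finite, so it fixes a point. If the compound is noble, then $G$ is transitive on components, and the stabilizer of a component $\mathcal Q$ is a noble subgroup of $\mathcal Q$. This stabilizer has a noncoplanar orbit, so it fixes only one point. Thus $G$ and $\mathcal Q$ have the same centre. The converse is immediate. ∎

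**Lemma 5.3.** *The noble subgroups of a stephanoid with $2n$ vertices are its full symmetry group, the group $A$, and its rotation group $D=22n$.*

*Proof.* The full group has order $4n$. It is generated by $A$ and the vertical reflection $\mu$ fixing $x$, which satisfies $\mu a\mu=a^{-1}$ for $a\in A$. The vertical reflections are the elements $c\mu$ with $c$ a rotation in $A$.

Such a reflection fixes the vertex $ax$ if $c=a^2$. It fixes the face starting at $y=ax$ if $c=a^2\alpha\beta$. The rotations in $A$ are generated by $\alpha^2$, $\beta^2$ and $\alpha\beta$. So every vertical reflection fixes a vertex or a face.

A proper noble subgroup has order $2n$ and acts freely on vertices and on faces. It therefore contains no vertical reflection. Having index 2, it contains every product of two vertical reflections, that is, every rotation in $A$. So it is $A$ or $D$.

Conversely, the stabilizers of vertices and of faces in the full group are generated by vertical reflections. Hence $A$ and $D$ act freely, and so transitively, on both. ∎

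**Theorem 5.4.** *Up to similarity, the noble compounds are the following. In (iii) and (iv), orbits with only one member are omitted.*

(i) *The pairs $\{\mathcal Q,-\mathcal Q\}$, where $\mathcal Q$ is one of the 146 with symmetry group $432$ or $532$.*

(ii) *Eight compounds: five cubes; five octahedra; five copies of tC-1.1; five copies of rC-1.1; two or five great dodecahedra; two or five small stellated dodecahedra.*

(iii) *The orbits $G\mathcal Q$, where $\mathcal Q$ is any disphenoid whose vertices form an orbit of a subgroup $222$ or $2\times$ of the point group $G$.*

(iv) *The orbits $G\mathcal Q$, where $\mathcal Q$ is any stephanoid and $G$ is a prismatic group with the same main axis that contains $A$ or $D$.*

(v) *The following orbits of stephanoids of arbitrary height.*

| Component | Noble subgroup in $G$ | $G$ | Number of components |
|---|---|---|---|
| AC(4,2,1) | $224$ | $432$ or ${*}432$ | 3 or 6 |
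| PC(5,3,1) | $225$ | $532$ or ${*}532$ | 6 or 12 |
| AC(5,2,1) | $225$ | $532$ or ${*}532$ | 6 |
| AC(5,2,1), at any other angle about its axis | $5\times$ | ${*}532$ | 12 |

*Proof.* We apply Lemma 5.2 to each polyhedron of Theorem 2.2.

Let $\mathcal Q$ be a disphenoid, possibly regular. A transitive group of permutations of four points contains a cyclic or Klein group of order 4 that is still transitive. On $\mathcal Q$ this group acts as $2\times$ or $222$, and both are noble subgroups. This gives (iii).

Let $\mathcal Q$ be a stephanoid. By Lemma 5.3, $G$ contains $A$ or $D$, and so contains a rotation of order $n\ge4$. If $G$ is prismatic, we obtain (iv). Otherwise $n\le5$. The groups $4\times$ and $5{*}$ lie in no nonprismatic group. The remaining inclusions are $224\subset432,{*}432$, then $225\subset532,{*}532$, and $5\times\subset{*}532$. This gives (v), where the number of components is $[G:G\cap\Gamma(\mathcal Q)]$.

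Finally, let $\mathcal Q$ be one of the 146 other than the tetrahedron. By Lemma 2.3, $H=G\cap\Gamma(\mathcal Q)$ is nonprismatic.

If $H$ is neither $332$ nor $3{*}2$, it lies in just one maximal point group, which then contains both $G$ and $\Gamma(\mathcal Q)$. Since $G\not\subseteq\Gamma(\mathcal Q)$, the group $\Gamma(\mathcal Q)$ must be $432$ or $532$. This gives (i).

If $H$ is $332$ or $3{*}2$, the numbers of vertices and of faces of $\mathcal Q$ divide $|H|$. The polyhedra with group $432$ are excluded, because for them $|H|=12$. By Theorem 2.2, only the six polyhedra named in (ii) remain. Each has $3{*}2$ as a noble subgroup, since this group is transitive on its vertices and on its poles.

Each of the six is centrally symmetric, so we may adjoin $-1$ to $G$ without changing the compound. Then $G$ is a maximal point group containing $3{*}2$, different from $\Gamma(\mathcal Q)$. There are three maximal point groups containing $3{*}2$: one copy of ${*}432$, and two copies of ${*}532$ that are conjugate under it. Any two of them intersect in $3{*}2$. So each of the four polyhedra with group ${*}432$ gives one compound, of five components. Each of the two with group ${*}532$ gives one compound of two components and one of five. This gives (ii). ∎

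This proves Theorem 1.2.

### 5.3 Generalizations

Two natural problems remain open.

- *Counting the exceptions.* The finite exceptional set in Theorem 1.1 is not contained in Hill's list. For example, replace each face $v_0\dots v_4$ of the regular dodecahedron by the five triangles $v_iv_{i+1}v_{i+3}$, with indices modulo 5. These form a Möbius band bounded by the pentagon. The result is a noble polyhedron of type $\{3,9\}$ with 20 vertices and 60 faces, and it is not a splice. An exact count appears to need a computer search like that of [5], applied to orbits of poles.
- *Skew or unfaithful faces.* Our arguments need planar faces and distinct vertices throughout. They do not address the versions of the problem in [5, Section 5.3] where these conditions are dropped.
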